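# Lie's problem at every point: surface metrics with one projective vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manno, Matveev and Salis classified, near every point, the smooth surface metrics with at least two independent projective vector fields. We obtain a classification near every point assuming only one such field, in any signature. There are ten families of singular normal forms, and two further families with degree of mobility three. One family is smooth but not real-analytic; it contains metrics that are flat on exactly one side of a curve.

## 1. Introduction and results

Metrics are $C^\infty$, two-dimensional and of any signature. A vector field is *projective* if its flow preserves unparametrised geodesics, and *essential* if in addition it is not a homothety. Killing fields count as homotheties. Let $\mathfrak p_p$ be the algebra of germs of projective fields at $p$. Lie [L] asked for all metrics with $\dim\mathfrak p\ge1$ (Problem I) and with $\dim\mathfrak p\ge 2$ (Problem II).

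The best previous results are the following.

* Bryant, Manno and Matveev [BMM] solved Problem II near almost every point. Manno, Matveev and Salis [MMS] solved it near every point.
* Matveev [M] solved Problem I near almost every point. Manno and Vollmer [MV] corrected and sharpened his solution.
* Akpan and Bolsinov [AB] described real-analytic pairs of projectively equivalent metrics near singular points, with no vector field involved.

We solve Problem I near every point. That is, we weaken the hypothesis $\dim\mathfrak p\ge2$ of [MMS] to $\dim\mathfrak p\ge1$.

### Notation

Put $\sigma_g=|\det g|^{1/3}g^{-1}$. The metrics projectively equivalent to $g$ correspond to the nondegenerate solutions of Liouville's linear system. Its solutions are the weighted tensors $L\sigma_g$, where $L$ is self-adjoint and
$$\nabla_kL_{ij}=s_ig_{jk}+s_jg_{ik},\qquad s=\tfrac12\operatorname{tr}L.\tag{1}$$
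The metric corresponding to $L\sigma_g$ is $g^L=g(L^{-1}\cdot,\cdot)/|\det L|$. Let $\mathcal S$ be the space of germs of solutions at $p$. Its dimension is the *degree of mobility*.

In null coordinates write $g=2f\,du\,dv$ and $L=s\,\mathrm{Id}+fA\,\partial_u\otimes dv+fB\,\partial_v\otimes du$. Then (1) says that $A=A(u)$, $B=B(v)$ and
$$s_v=Af_u+\tfrac12A'f,\qquad s_u=Bf_v+\tfrac12B'f.\tag{2}$$
For definite metrics we take $u=z$, $v=\bar z$, $B=\bar A$.

### The list

Throughout, $\varepsilon=\pm1$ and $n$ is an integer. In (R1)–(R3) and (S1), $P$ is a monic real quadratic, $b\in\mathbb R$, and $F,F_1,F_2$ are nonzero local solutions of $PF'=(3t+b)F$ away from the roots of $P$.

**Regular forms** (known from [M]).

* **(R1)** $g_0=(x-y)\big(dx^2/F_1(x)-dy^2/F_2(y)\big)$.
* **(R2)** The same with $x$ complex, $y=\bar x$ and $F_2(\bar x)=\overline{F_1(x)}$.
* **(R3)** $g_0=2(x+Y(y))\,dx\,dy$ with $Y'=\pm|F|^{-1/2}$.

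**Singular forms.**

**(S1)** With $\lambda_\pm=y\pm\sqrt x$, $P(0)\neq0$ and $p=(0,0)$,
$$g_0=(\lambda_+-\lambda_-)\Big(\frac{d\lambda_+^2}{F(\lambda_+)}-\frac{d\lambda_-^2}{F(\lambda_-)}\Big),\qquad X=2xP'(y)\partial_x+(P(y)+x)\partial_y .$$

**(S2)** With $(n,m)=(3,6)$ or $(4,4)$, $U=(1+ax^n)^{-1}$, $V=(1+by^m)^{-1}$, $ab\ne0$ and $p=(0,0)$,
$$g_0=(U+V-1)(U\,dx^2+\varepsilon V\,dy^2),\qquad X=\tfrac xn\partial_x-\tfrac ym\partial_y .$$

**(S3)** With $a\in\mathbb C\setminus\{0\}$ and $p=0$,
$$g_0=\frac{1-|az^4|^2}{|1-az^4|^2}\operatorname{Im}\frac{dz^2}{1-az^4},\qquad X=i(z\partial_z-\bar z\partial_{\bar z}).$$

**(S4)** Let $\Phi_t$ be the holomorphic flow of $E(y)\partial_y$, where $E=y^{3/2}e^{-1/y}$. Put
$$\Psi(x,y)=\frac{\Phi_{\sqrt x}(y)-\Phi_{-\sqrt x}(y)}{2\sqrt x\,E(y)}\quad(y>0),\qquad Y_0(y)=\int_0^y|t|^{-3/2}e^{1/t}dt\quad(y<0),$$
and $\Psi=1$, $Y_0=0$ elsewhere. For real $(\delta,c)\ne(0,0)$,
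$$g_0=\big(\Psi(\delta x,y)+c\,x^{-1/2}Y_0(y)\big)\,dx\,dy .$$
Here $p=(1,0)$, or also $p=(0,0)$ if $c=0$. The field $X$ is given in §7.

**(S5)** With $n\ge2$, $c\neq0$ and $p=(0,1)$,
$$g_0=(x^n-cy^n)(dx^2+\varepsilon\,dy^2),\quad L=\operatorname{diag}(x^n,cy^n),\quad X=x\partial_x+y\partial_y .$$

In the remaining five families $g_0=2f\,dx\,dy$, the tensor $L$ is given by $(s,A,B)$ as in (2), and $X=\tau x\partial_x+y\partial_y$. The base point is $p=(x_0,0)$, with $x_0\ne0$ in (S6) and (S8).

| | $f$ | $s$ | $A$ | $B$ | $\tau$ |
|---|---|---|---|---|---|
| **(S6)** | $x+y^n$ | $y$ | $1$ | $0$ | $n$ |
| **(S7)** | $1+xy^n$ | $\frac{y^{n+1}}{n+1}$ | $1$ | $0$ | $-n$ |
| **(S8)** | $1+\varepsilon y^{n-1}x^{-n-1}$ | $xy-\varepsilon(y/x)^n$ | $x^2$ | $y^2$ | $\frac{n-1}{n+1}$ |
| **(S9)** | $(\omega_+-\omega_-)/\zeta$ | $ny(\omega_++\omega_-)$ | $n^2x$ | $y^{n+2}$ | $-n$ |
| **(S10)** | $\omega_++\omega_-$ | $\frac n2\sqrt\varepsilon\,y^{1+n/2}(\omega_+-\omega_-)$ | $\frac{n^2}4$ | $\varepsilon y^{n+2}$ | $-\frac n2$ |

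* In (S6)–(S9), $n\ge2$.
* In (S9), $\zeta^2=xy^n$ and $\omega_\pm=(1\mp\zeta)^{-2/n}$.
* In (S10), $n\ge1$, $n\ne2$, $\zeta=\sqrt\varepsilon\,xy^{n/2}$ and $\omega_\pm=(1\pm c)(1\mp\zeta)^{-1-2/n}$. Here $c\in\sqrt\varepsilon\,\mathbb R$, and $c=0$ if $n$ is odd.

**Forms with degree of mobility three.**

**(M1)** Let $g_1=2(x+y^2)dx\,dy$, at any point where $x+y^2\neq0$, and $X=2x\partial_x+y\partial_y$. Let $L_2$ and $L_3$ have $(s,A,B)=(y,1,0)$ and $(6xy+\frac23y^3,4x,3)$. Put $\sigma_1=\sigma_{g_1}$, $\sigma_2=L_2\sigma_1$, $\sigma_3=L_3\sigma_1$.

**(M2)** With $z=xy^2$, $W=(1-z^3)^{-1/3}$, $X=2x\partial_x-y\partial_y$ and $p=(x_0,0)$, $x_0\in\{0,\pm1\}$, put
$$\sigma_1=W\big(\partial_x^2-\tfrac14y^6\partial_y^2\big),\qquad \sigma_3=W\big(x^3\partial_x^2-\tfrac14\partial_y^2\big),$$
$$\sigma_2=\frac W{1-z}\Big(x(1+2z)\partial_x^2+y(1+z+z^2)\partial_x\partial_y+\tfrac14y^4(2+z)\partial_y^2\Big).$$

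### Results

**Theorem 1.** Let $p$ be any point with $\mathfrak p_p\ne0$. If $\dim\mathfrak p_p\ge2$, the germ of $g$ at $p$ is described in [BMM, MMS]. Otherwise $\mathfrak p_p=\mathbb RX$, and in suitable smooth coordinates exactly one of the following holds.

1. $X$ is essential and $\dim\mathcal S=2$. Then either $g=kg_0$ with $g_0$ in (R1)–(R3) or (S1)–(S4), or $g=k\,g_0^{\,\mathrm{Id}+eL}$ with $(g_0,L)$ in (S5)–(S10). Here $k,e$ are nonzero constants, and $\mathrm{Id}+eL(p)$ is invertible.
2. $X$ is essential and $\dim\mathcal S=3$. Then $\sigma_g=\sum k_i\sigma_i$ in (M1) or (M2), with at least two of the constants $k_i$ nonzero.
3. $X$ is a homothety. Then $g$ has one of the forms
   * $e^{\rho y}g_{ij}(x)dx^idx^j$, where $(x^1,x^2)=(x,y)$ and $\rho$ is constant;
   * $f(x^2+y^2)(dx^2+dy^2)$;
   * $f\,dx\,dy$ with $xf_x=\tau yf_y$ for a constant $\tau>0$.

Parts 1 and 2 are the new content. Part 3 is elementary.

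Call the following parameter values *exceptional*:

* in (S1): $F$ is a polynomial, or $F^2\propto P^3$, or $F^3\propto(t-t_1)^4(t-t_2)^5$;
* in (S2): $n=4$, $a=b$, or $n=3$, $64b=-\varepsilon a^2$;
* in (S3): $a\in\mathbb R$;
* in (S5): $n=2$, $-\varepsilon c\in\{1,4,\frac14\}$; $n=3$, $\varepsilon=-1$, $c=\pm1$; $n=4$, $c=1$; $n=6$, $c=-\varepsilon$;
* in (S6) and (S8): $n=2$;
* in (S10): $c=\pm1$.

**Theorem 2.**

(a) All the metrics in parts 1 and 2 are smooth and have an essential projective field.

(b) For non-exceptional parameters, (S1)–(S10) have $\dim\mathfrak p_p=1$ and $\dim\mathcal S=2$. The families (M1), (M2) have $\dim\mathfrak p_p=1$ and $\dim\mathcal S=3$.

(c) Isometric germs from (b) belong to the same family, with the same $n$. Every isometry between them is a rescaling of the two coordinates, possibly composed with their exchange in (S2) with $n=4$. In (S3) it is $z\mapsto Cz$ or $z\mapsto C\bar z$.

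**Corollary.** A germ with an essential projective field is real-analytic in suitable coordinates, unless it belongs to (S4). In particular, every Riemannian germ with such a field is analytic.

For $\dim\mathfrak p\ge2$, different local types cannot coexist on a connected surface [MMS, Theorem 3]. Family (S4) shows that this fails for $\dim\mathfrak p=1$, even when the field is essential.

Invariant pencils were used for this problem in [M]. The proof of Lemma 2 borrows from [MMS] the idea of following curvature invariants along geodesics. In the analytic setting, the division into cases by the orders of $A,B$ and the use of flows to solve (2) appear in [AB].

## 2. Preliminaries

We use three groups of known facts. The scalar curvature is $R$.

**(F1)** ([BMM, §2.2], [MMS, §2.2].) A solution of (1) on a connected set is determined by its 2-jet at a point, and so is a projective field. If a metric has a nonzero Killing field, so does every projectively equivalent metric (Knebelman). The tensor $R_{,i}g_{jk}-R_{,j}g_{ik}$ is projectively invariant (Liouville).

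**(F2)** ([BMM, Theorem 1].) Suppose $\dim\mathfrak p\ge2$ on an open set. Near each point of a dense open subset, $g$ has constant curvature or is of one of two types.

* *Type 1:* $\mathfrak p$ is spanned by a non-null Killing field $K$ and a field $Z$ with $[K,Z]=K$.
* *Type 2:* $\dim\mathfrak p=3$ and $g=dt^2/(tD^2)\pm t\,dy^2/D$, with $D(t)$ a monic quadratic.

Type 2 is their list 2a–2c after rescaling, with $t=e^{-x}$ in 2a and 2b.

**(F3)** ([M]; [MV, Theorems 1, 2 and Proposition 4].) Suppose that at every point of an open set $\mathfrak p$ is spanned by one essential field. Then generically the degree of mobility is 2 or 3. If it is 3, the solution space is that of (M1) on some open subset.

**Lemma 1.** Let $\eta h'=ah$ for smooth germs on $(\mathbb R,0)$, with $\eta(0)=0\ne\eta'(0)$ and $h\not\equiv0$. Then $a(0)/\eta'(0)$ is a nonnegative integer, equal to the order of $h$ at $0$. The field $\eta\partial_t$ is smoothly linearisable.

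*Proof.* On each side of $0$, $h=C_\pm|t|^{a(0)/\eta'(0)}h_0$, with one smooth nonvanishing function $h_0$. This gives the first claim. For the constant $a=\eta'(0)$, the function $th_0$ is a linearising coordinate. ∎

The same holds for holomorphic germs.

### Pencils

A *pencil* is a two-dimensional subspace of $\mathcal S$ invariant under $\mathcal L_X$. It is *admissible* if it contains an element nondegenerate at $p$. Take such an element as the *base*, call its metric $g$ for now, and let $\sigma=\sigma_g$ and $L\sigma$ be a basis of the pencil.

Write $\mathcal L_X\sigma=(a-\theta L)\sigma$ and $\mathcal L_X(L\sigma)=(c+dL)\sigma$. Put
$$\kappa=d-a,\quad q=-2a-d,\quad P(t)=\theta t^2+\kappa t+c,\quad Q(t)=\theta t+q.$$
Since $g^{-1}=|\det\sigma|\,\sigma$, we obtain
$$\mathcal L_XL=P(L),\qquad \mathcal L_Xg=g\cdot\big(\kappa+q+\theta(L+2s)\big).\tag{3}$$
Conversely, (1) and (3) give $\mathcal L_X\Gamma^i_{jk}=\theta(s_j\delta^i_k+s_k\delta^i_j)$. So $X$ is projective, and it is essential exactly when $\theta\ne0$.

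A change of basis acts on the eigenvalues of $L$ by a Möbius transformation. The zeros $t$ of $P\partial_t$ on the projective line correspond to the eigenvectors $(L-t)\sigma$ of $\mathcal L_X$, with $\infty$ corresponding to $\sigma$. A real zero that is not an eigenvalue of $L(p)$ can therefore be moved to $\infty$, which makes $\theta=0$.

In null coordinates, with $X=\xi\partial_u+\eta\partial_v$, equations (3) read
$$\xi_v=\tfrac\theta2fA,\qquad\eta_u=\tfrac\theta2fB,\tag{4}$$
$$X(f)+(\xi_u+\eta_v)f=(P'(s)+Q(s))f,\tag{5}$$
$$X(s)=P(s)+\theta f^2AB,\tag{6}$$
$$\xi A'=(2\xi_u-Q(s))A,\qquad \eta B'=(2\eta_v-Q(s))B.\tag{7}$$

**Where $AB\neq0$.** The eigenvalues of $L$ are $\lambda_\pm=s\pm f\sqrt A\sqrt B$, and (2) is equivalent to
$$(\sqrt A\,\partial_u\mp\sqrt B\,\partial_v)\lambda_\pm=0.\tag{8}$$
Put $x_\pm=\int dv/\sqrt B\pm\int du/\sqrt A$. Then $\lambda_\pm=\lambda_\pm(x_\pm)$, the tensor $L$ is diagonal, and
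$$g=\tfrac14(\lambda_+-\lambda_-)(dx_+^2-dx_-^2).$$
This is the real or complex Dini form [BMP]. Equations (3) become $X=\sum\xi_\pm(x_\pm)\partial_{x_\pm}$ with
$$\xi_\pm\lambda_\pm'=P(\lambda_\pm),\qquad 2\xi_\pm'=Q(\lambda_\pm).\tag{9}$$
If both $\lambda_\pm'$ are nonzero, the eigenvalues are coordinates and $g$ has the form (R1) or (R2). The functions $F_{1,2}=4(\lambda'_\pm)^2$ satisfy
$$PF'=(2P'-Q)F.\tag{10}$$
Under a change of basis, $F_1$ and $F_2$ transform like binary cubics, up to a common constant. For example, $L\mapsto L^{-1}$ gives $F\mapsto\pm t^3F(1/t)$.

At a simple root $t_0$ of $P$ we have $F\sim C|t-t_0|^\alpha$, with *exponent*
$$\alpha=2-\frac{Q(t_0)}{P'(t_0)}=\frac{3e_0}{e_0-e_1}.$$
Here $e_0$ is the eigenvalue of $\mathcal L_X$ on $(L-t_0)\sigma$, and $e_1$ is its other eigenvalue on the pencil.

**Where $A=1$ and $B\equiv0$.** Here $s=s(v)$ and $f=us'+f_0(v)$. If $s$ is constant, $g$ is flat. Where $s'\neq0$, take $v=s$, so that $f=u+Y(v)$. Then (4)–(7) become
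$$\eta=P(v),\qquad \xi=\tfrac12Qf-PY',\qquad (PY')'=\tfrac12QY'.\tag{11}$$
If $P\ne0$, then either $Y'\equiv0$ and $g$ is flat, or $F=(Y')^{-2}$ solves (10). The latter is (R3).

By (F1), $A$ and $B$ cannot both vanish on an open set. So these two situations cover a dense open set, up to exchanging $u,v$ and changing the sign of $g$.

## 3. Reduction to an admissible pencil

**Lemma 2.** If the points with $\dim\mathfrak p\ge3$ are dense near $p$, then $g$ has a nonzero Killing field near $p$.

*Proof.* Work in a small normal neighbourhood of $p$. We may assume that $R$ is not constant. Let $\Omega$ be a component of $\{dR\ne0\}$. By (F2), $g$ is of type 2 on a dense open subset of $\Omega$. There a direct computation gives
$$\nabla dt=\tfrac12D(D-tD')g+\frac{3D'}{2D}dt^2,\qquad R=2tD+\tfrac12D'(D-tD'),\qquad dR=3D\,dt,\tag{12}$$
$$|\nabla R|^2=9tD^4,\qquad\nabla dR=\tfrac32D^2(D-tD')g+\beta\,dR^2,\qquad\beta=\frac{5D'}{6D^2}.\tag{13}$$

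*The polynomial $D$ is the same throughout $\Omega$.* The trace-free part of $dR^2$ has no zeros on $\Omega$, so $\beta$ extends smoothly to $\Omega$. So does the function $\beta_1$ defined by $d\beta=\beta_1dR$. The smooth function $G=\frac95\beta_1+\frac{36}{25}\beta^2$ equals $D^{-3}$ on the dense set.

Hence, by (13), the functions $D(t)$, $D'(t)$ and $t$ extend smoothly to $\{G\ne0\}$. The coefficients of $D$, namely $D'-2t$ and $D-tD'+t^2$, are then smooth and locally constant on a dense set. So they are constant on each component of $\{G\ne0\}$. On such a component $R$ is a fixed cubic in $t$. Thus $t$ stays bounded near any point of $\Omega$, and $G$ cannot tend to $0$ there. The component is therefore all of $\Omega$.

By (12), $\nabla(|D|^{-3/2}dt)$ is a multiple of $g$. So $K=|D|^{-3/2}J\nabla t$ is a Killing field on $\Omega$, where $J$ is the Hodge rotation. If $p\in\Omega$, we are done.

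*Extension to $p$.* Otherwise join a point of $\Omega$ to $p$ by a geodesic $\gamma$ that avoids the countably many nondegenerate critical points of $R$ other than $p$. Let $p'$ be the first point of $\gamma$ outside $\Omega$.

Before $p'$, the function $t$ is bounded, and $(\dot t^2-g(\dot\gamma,\dot\gamma)tD^2)/D^3$ is constant by (12). Hence $|\dot t|\le C|D(t)|$, and $t$ tends to a limit $t_*$ with $D(t_*)\ne0$. Since $dR(p')=0$, (13) gives $t_*=0$ and $\nabla dR(p')=\frac32D(0)^3g$.

Thus $p'$ is a nondegenerate critical point. So $p'=p$, and a connected punctured neighbourhood of $p$ lies in $\Omega$. As $dR/dt=3D(0)\ne0$ at $t=0$, the function $t$ is a smooth function of $R$ on that neighbourhood, including at the value $R(p)$. So $K$ extends smoothly to $p$. ∎

Until the end of the proof of parts 1 and 2 of Theorem 1, assume that $\mathfrak p_p=\mathbb RX$ with $X$ essential for the given metric. By (F1):

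**(∗)** *No metric of the projective class has a nonzero Killing field near $p$. In particular, none has constant curvature near $p$.*

**Lemma 3.** An admissible pencil exists, and $\dim\mathcal S\in\{2,3\}$. If $\dim\mathcal S=3$, then $\mathcal S$ restricts to the space (M1) on open sets arbitrarily close to $p$.

*Proof.* Since $X$ is essential, $\dim\mathcal S\ge2$. If equality holds, $\mathcal S$ is an admissible pencil.

We next check that metrics of type 1 have degree of mobility 2. Since $[K,Z]=K$, the field $K$ acts nilpotently on solutions. Write $g=2f(u+v)\,du\,dv$ with $K\propto\partial_u-\partial_v$, complexifying if necessary. Modulo $\sigma_g$, solutions are pairs $(A,B)$ with
$$2(A-B)f''+3(A'-B')f'+(A''-B'')f=0.$$
The field $K$ acts on them by $(A,B)\mapsto(A',-B')$, and $(1,1)$ is a solution. Suppose there were an independent one. Nilpotency would then give either a constant pair with $A\ne B$, or a pair with $(A',B')=(1,-1)$. So $f=a+br$ or $f=a+br^{-2}$, where $r=u+v+\mathrm{const}$. These metrics have constant curvature or are the metrics 2a, 2b of [BMM], so they are not of type 1.

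Now let $\dim\mathcal S\ge3$. By Lemma 2 and (∗), there are open sets arbitrarily near $p$ on which $\dim\mathfrak p\le2$. By (F2) and the previous paragraph, $\dim\mathfrak p=1$ there. The field $X$ remains essential there by (F1).

By (F3), $\dim\mathcal S=3$ and $\mathcal S$ has a basis of eigenvectors $\sigma_1,\sigma_2,\sigma_3$ that restrict to those of (M1). The quadratic form $\sigma\mapsto\det\sigma(p)$ on $\mathcal S$ is nonzero. So it is nonzero on one of the planes $\langle\sigma_i,\sigma_j\rangle$, which is an admissible pencil. ∎

**Lemma 4.** On an admissible pencil, $\mathcal L_X$ is neither scalar nor nilpotent.

*Proof.* If $\mathcal L_X$ is scalar, then $P\equiv0$, and $Q$ is a constant, nonzero by (∗). Then (9) makes both eigenvalues constant, and (11) gives $Y'=0$. So $g$ is flat on a dense set, contradicting (∗).

If $\mathcal L_X$ is nilpotent and nonzero, we may take $P=t^2$ and $Q=t$. Consider a generic point.

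* If the eigenvalues are nonconstant, use $L\sigma$ as the base near that point. Then $P$ is constant and $Q=0$, so $F_1,F_2$ or $Y'$ are constant. The base metric is an affine function times a constant metric, so it is flat or is the metric 2a of [BMM].
* If exactly one eigenvalue is constant, it is $0$. Then (10) gives $g=\lambda(d\lambda^2/(C\lambda^3)\pm dy^2)$, which has constant curvature.
* If both eigenvalues are constant, $g$ is flat.

So $\dim\mathfrak p\ge3$ on a dense set. By Lemma 2 this contradicts (∗). ∎

Sections 4 and 5 prove the following.

**Proposition 5.** Every admissible pencil has a base $g_0$ of one of the forms (R1)–(R3), (S1)–(S10). In (S5)–(S10) the pencil is spanned by $\sigma_{g_0}$ and $L\sigma_{g_0}$, with the listed $L$. In the other families, every metric of the pencil has the listed form up to a constant factor.

In this statement, (R1)–(R3) and (S1) are allowed general $P,Q$, with $F$ solving (10). When $\theta\ne0$, rescaling $X$ gives the form stated in §1.

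## 4. Distinct eigenvalues at $p$

Use the Dini form. Neither eigenvalue is constant near $p$, since otherwise a coordinate field is Killing. Consider one of the systems (9), drop the subscript, and place $p$ at $x=0$.

If $\xi(0)\neq0$, then $P(\lambda(0))\neq0$, because otherwise $\lambda$ would be constant. So $\lambda'(0)\ne0$. If this holds for both eigenvalues, we obtain (R1) or (R2).

Suppose $\xi(0)=0$. Shift $L$ so that $\lambda(0)=0$; in the complex case we simply shift the variable in (9). Then $P(0)=0$.

We claim that $\xi'(0)\ne0$. Otherwise $q=0$, and there are two cases.

* If $\theta=0$, then $\xi\equiv0$ and $P\equiv0$, contradicting Lemma 4.
* If $\theta\ne0$, then $2\xi'=\theta\lambda\not\equiv0$. By (9), $\kappa+\theta\lambda=C\xi^2$ on each component of $\{\xi\ne0\}$. These components have boundary points at, or arbitrarily near, $0$. Evaluating there gives $\kappa=0$. Then $2\xi'=C\xi^2$, and a nonzero solution of this equation cannot reach zero. This is a contradiction.

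By Lemma 1, the order of $\lambda-\lambda(0)$ is now a positive integer
$$n=2P'(\lambda(0))/Q(\lambda(0)).\tag{14}$$
In particular, $\lambda(0)$ is a simple root of $P$.

**Exactly one of $\xi_\pm$ vanishes at $p$.** The eigenvalues are real, and the second zero of $P\partial_t$ is not one of them. Move it to $\infty$ and scale $X$ so that $q=2$. In suitably translated real Dini coordinates, (9) gives $X=x\partial_x+y\partial_y$ and eigenvalues $c_1x^n$, $c_2y^n$, with $x(p)=0\ne y(p)$. This is (S5) after rescaling. For $n=1$ there is a translational Killing field, so $n\ge2$.

**Both vanish.** The eigenvalues at $p$ are the two roots of $P$. If $n,m$ are the corresponding orders, (14) gives
$$\frac1n+\frac1m=\frac12 .$$
Thus $\{n,m\}=\{3,6\}$ or $n=m=4$.

For real eigenvalues $\lambda,\mu$, normalise $\lambda(p)=0$, $\mu(p)=1$ and $P=t(1-t)$. Then $Q=2/n-t$. Choose linearising coordinates, so that $X=\frac xn\partial_x-\frac ym\partial_y$, and write $g=(\mu-\lambda)(h_1(x)dx^2+h_2(y)dy^2)$. Equations (9) say that $X(\lambda)=P(\lambda)$ and $\mathcal L_X(h_1dx^2)=Q(\lambda)h_1dx^2$, and likewise for $\mu,h_2$. Their smooth solutions are
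$$\lambda=1-U,\qquad \mu=V,\qquad h_1\propto U,\qquad h_2\propto V.$$
Rescaling $x,y$ gives (S2).

For non-real eigenvalues, $n=m=4$ by conjugation. Normalise $\lambda(p)=i$ and $P=1+t^2$. Then $Q=t$ by (14). In a linearising coordinate $z$, the same equations give $(\lambda-i)/(\lambda+i)=az^4$ and $h_1\propto(1-az^4)^{-1}$. This is (S3).

## 5. A double eigenvalue at $p$

We first record that the function $\Psi$ in (S4) is smooth. Put $\Sigma(x,y)=\frac12(\Phi_{\sqrt x}(y)+\Phi_{-\sqrt x}(y))$ for $y>0$, and $\Sigma=y$ for $y\le0$.

**Lemma 6.** $\Psi$ and $\Sigma$ are smooth near the line $y=0$. The functions $\Psi-1$ and $\Sigma-y$ vanish to infinite order on it.

*Proof.* Write $\Phi_t(y)=y+E(y)\psi(t,y)$, so that
$$\psi_t=E(y+E(y)\psi)/E(y),\qquad\psi(0,y)=0.$$
For $|\arg y|<\pi/4$, both $E$ and $E'$ are $O(|y|^\infty)$. Fix $T>0$. For small $y$ with $|\arg y|<\pi/8$ and $|\psi|\le2T$, the right side is holomorphic and equals $1+O(|y|^\infty)$. So $\psi$ is holomorphic for $|t|<T$, and $\psi-t=O(|y|^\infty)$. Cauchy's estimates give the same bound for all derivatives when $y>0$. Finally, even holomorphic functions of $t$ are holomorphic functions of $x=t^2$. ∎

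Normalise $s(p)=0$. We distinguish three cases by the multiplicity of $0$ as a root of $P$.

* **Multiplicity 0:** $P(0)\neq0$.
* **Multiplicity 1:** moving the other zero to $\infty$, we have $P=\kappa t$ with $\kappa\ne0$, and $Q=q$.
* **Multiplicity 2:** by Lemma 4, rescaling $X$ and $L$ gives $P=t^2$ and $Q=t-2$.

At $p$ we have $AB=0$. Up to exchanging $u$ and $v$, the next three subsections are exhaustive.

### 5.1. Both $A$ and $B$ vanish to order at least two

Place $p$ at the origin. By (2), at $p$ we have $ds=0$, $s_{uu}=s_{vv}=0$ and $2s_{uv}=A''f=B''f$. Since $L\not\equiv0$, (F1) gives $A''(0)\neq0$. Rescale $L$ and linearise $\sqrt A\,\partial_u$ and $\sqrt B\,\partial_v$. This gives $A=u^2$ and $B=v^2$.

With $h=uvf$, equations (2) read $vs_v=uh_u$ and $us_u=vh_v$. So $u\partial_u+v\partial_v$ annihilates the smooth function $s-h$, which is therefore constant. It follows that $uf_u=vf_v$. Then $u\partial_u-v\partial_v$, multiplied by $i$ in the definite case, is Killing. This contradicts (∗).

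### 5.2. $A$ has a simple zero

Suppose first that $B$ also has a simple zero, which is automatic for definite metrics. By (4) and (7), $X$ vanishes at $p$ with linear part $q\,\mathrm{Id}$. Since $ds(p)\ne0$, equation (6) gives $P(0)=0$ and $\kappa=q$. So we are in multiplicity 1, and $q\neq0$. The flow of $X$ or $-X$ then contracts a neighbourhood to $p$. The invariant covariant tensor in (F1) must vanish, so $R$ is constant. This contradicts (∗).

From now on $g$ is Lorentzian. Assume $A'>0$ at $p$, and put $u(p)=0$. The function $x=\operatorname{sgn}(u)\big(\int_0^u|A|^{-1/2}\big)^2$ is a smooth coordinate, and in it $A=4x$. By (2), $s_v(p)\ne0$, so we may take $y=s|_{x=0}$ as the second null coordinate. Write $B=F(y)$.

On $x=0$, equations (6) and (7) give $\xi=0$ and $\eta=P(y)$, and show that $F$ solves (10). On a strip where $F\equiv0$, (2) gives $s=y$ and $4xf_x+2f=1$, so $f=\frac12$. Thus $F\not\equiv0$ by (∗). The remaining smooth solutions of (10) are these:

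* in multiplicity 0, $F$ is analytic and $F(0)\ne0$;
* in multiplicity 1, $F=Cy^k$ with $k\ge0$ an integer, and $k=1$ has been excluded;
* in multiplicity 2, $F=\delta E^2$ for $y>0$ and $F=0$ for $y\le0$.

Where $F\neq0$, equation (8) and the boundary values $\lambda_\pm(0,y)=y$ determine $\lambda_\pm$ near $p$. Indeed, where $xF>0$, the characteristics reach $x=0$ without meeting a zero of $F$, because $\sqrt{|F|}$ is Lipschitz. Where $xF<0$, equation (8) is the Cauchy–Riemann equation, and its solutions are determined by their values on a boundary segment.

Therefore $\lambda_\pm$ is the image of $y$ under the flow of $\sqrt F\,\partial_y$ at time $\pm\sqrt x$, and
$$g=\frac{\lambda_+-\lambda_-}{2\sqrt{xF}}\,dx\,dy.$$

In multiplicity 0, the functions $s$ and $f^2AB$ are coordinates. In them the Dini form becomes (S1).

In multiplicity 2 we obtain (S4) at $(0,0)$.

In multiplicity 1, the values $k=0$ and $k=2$ give $f=f(x)$, which is flat. For $k=n+2\ge3$, rescaling $x$ gives $\lambda_\pm=y(1\mp\sqrt{xy^n})^{-2/n}$. This is (S9) at the origin. For $n=1$ the field $x\partial_x-y\partial_y$ is Killing, so $n\ge2$.

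### 5.3. $A(p)\ne0$ and $B$ vanishes to order at least two

Changing the sign of $g$ if necessary, take $A=1$ and $p=(u_0,0)$.

If $\eta(p)\neq0$, then (7) gives $B\equiv0$, and (6) gives $\eta s'=P(s)$. As $g$ is not flat, $s$ is not constant, so $P(0)\ne0$. This is (R3).

Assume $\eta(p)=0$. On the line $v=0$, (2) and (4) give $\eta_u=s_u=\eta_{uv}=0$. So on this line $\eta=s=0$, and $\eta_v$ equals a constant $\nu$. By (6), $P(0)=0$.

Put $\varphi(u)=f(u,0)$. On $v=0$, equations (2), (5) and (7) give
$$s_v=\varphi',\qquad\varphi''=\tfrac12B''(0)\varphi,\qquad\xi_u=\tfrac q2,\qquad\xi\varphi'=(\kappa+\tfrac q2-\nu)\varphi.\tag{15}$$
If $B''(0)\ne0$, the $v^2$ term of (7) gives $q=0$. There are thus three possibilities:

* **(a)** $B''(0)\neq0$ and $q=0$;
* **(b)** $B''(0)=0$, $\varphi'$ is a nonzero constant, $\nu=\kappa$, and $\xi\varphi'=\frac q2\varphi$ on $v=0$;
* **(c)** $B''(0)=0$, $\varphi$ is constant, and $\nu=\kappa+\frac q2$.

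#### Multiplicity 1

By (4), $\xi=\xi(u)$ and $\eta=\eta(v)$. Neither vanishes identically, since otherwise (5) gives $(\log|f|)_{uv}=0$ and $g$ is flat.

We claim that $\nu\ne0$. This is clear in (b). In (a), (7) shows that $\eta^2/B$ is constant on each side of $v=0$, so $\nu=0$ would force $\eta\equiv0$.

In (c), suppose $\nu=0$. Normalise $\kappa=1$, $q=-2$, and translate $u$ so that $\xi=-u$. Equation (5) reads $(\eta f-us)_v=0$, so $\eta f=us$. Differentiating in $u$ gives $u^2s_u=\eta(uf_u-f)$. On the other hand, (2), (5) and (7) give $\eta s_u=B(uf_u+f)$. Hence
$$-\eta(v)^2=u^2\,\frac{f+uf_u}{f-uf_u}\,B(v).$$
The fraction equals $1$ on $v=0$. Comparing two values of $u^2$ gives $B\equiv0$ near $0$, and then $\eta\equiv0$. This proves the claim.

Scale $X$ and use Lemma 1 to arrange $\eta=v$. Then $B=\beta v^{2-q}$ by (7), possibly with $\beta=0$.

*Case (a).* Here $\xi$ is a nonzero constant. By (15), $\varphi$ is a real exponential and $\beta>0$. Rescaling $L$ and $u$ gives $\beta=1$ and $\varphi'=\varphi$. By (8), $\lambda_\pm=s\pm vf$ is a smooth function of $ve^{\pm u}$. Since $X(\lambda_\pm)=\kappa\lambda_\pm$, it is a monomial or zero. On $v=0$ we have $\partial_v\lambda_\pm=\varphi'\pm\varphi$. So
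$$\lambda_+=C_+ve^u,\qquad \lambda_-=C_-(ve^{-u})^n,\qquad n\ge2.$$
We have $C_-\neq0$ because $g$ is not flat. With $x=e^u$, this is (S8) after rescaling.

*Cases (b) and (c).* Here $q\ne0$. Indeed, $q=0$ would give $\xi\equiv0$ in (b). In (c) it would give $\beta=0$, $\kappa=1$ and $s=\varphi'v=0$, so $g$ would be flat. Translate $u$ so that $\xi=qu/2$. In case (b), $\varphi$ is then proportional to $u$.

Suppose $\beta=0$. Then (5) and (6) give
$$s=Cv^\kappa,\qquad f=us'+C'v^{\kappa+q/2-1}.$$
Both constants are nonzero because $g$ is not flat, and both exponents are nonnegative integers by Lemma 1. Case (b) gives (S6), and case (c) gives (S7). For $n=1$ both metrics have a Killing field, so $n\ge2$.

Suppose $\beta\ne0$. Then $n=-q$ is a positive integer. On each side of $v=0$ put $\zeta=\frac n2\sqrt\beta\,uv^{n/2}$. The quotient of $\lambda_\pm$ by $v^\kappa(1\mp\zeta)^{-2\kappa/n}$ is annihilated by $X$ and by $\partial_u\mp\sqrt B\,\partial_v$. These fields have determinant $-v(1\mp\zeta)\ne0$, so the quotient is constant on each side.

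In case (b), $\kappa=1$ and $\lambda_\pm/v\to\varphi'$ as $v\to0$. So $\lambda_\pm=\varphi'v(1\mp\zeta)^{-2/n}$ on both sides. Since $u_0\neq0$, the function $x=n^2\beta u^2/4$ is a coordinate. We obtain (S9) with $x_0\ne0$.

In case (c), $\kappa=1+n/2$ and
$$\lambda_\pm=C_\pm\sqrt B\,(1\mp\zeta)^{-1-2/n}.$$
Letting $v\to0$ gives $C_+-C_-=2\varphi$ and $C_++C_-=\lim 2s/\sqrt B$. As $s$ is smooth, this limit is zero for odd $n$. For even $n$, with $\sqrt B=\sqrt\beta\,v^{1+n/2}$, it is the same on both sides. This is (S10), with $c=(C_++C_-)/2\varphi$. For $n=2$ the field $x\partial_x-y\partial_y$ is Killing, so $n\ne2$.

#### Multiplicity 2

Now $\kappa=0$ and $q=-2$, so (a) is impossible.

In (c) we have $\nu=-1$. Apply Lemma 1 to (7) along $u=u_0$: a nonzero $B$ would have order $(2\nu-q)/\nu=0$. So $B\equiv0$. Then Lemma 1 applied to $\eta s'=s^2$ gives $s\equiv0$, and $g$ is flat. So (c) is impossible too.

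We are therefore in (b). We may arrange $\varphi=u$ and $u_0>0$. Then
$$s=v+O(v^2),\qquad\eta=O(v^2).$$

*On each side of $v=0$, either $B\equiv0$ or $B$ has no zeros.* Suppose that a small $v_1\ne0$ is a boundary point of $\{B\ne0\}$. By (7), $\eta=0$ on the line $v=v_1$. There (6) gives $\xi s_u=s^2\ne0$, so $B'(v_1)\neq0$ by (2). Differentiating (7) then gives $\eta_v=Q(s)$ on that line. This is impossible near $p$, where $\eta_v$ is near $0$ and $Q(s)$ is near $-2$.

*A side with $B\equiv0$.* Use the coordinate $y=s$. By (11), $g=2(u+Y)\,du\,dy$ with $Y(0)=0$ and $Y'=c|y|^{-3/2}e^{1/y}$. On the side $y>0$, smoothness forces $c=0$.

*A side with $B\ne0$.* By (7), $|vB'/B|\to\infty$ as $v\to0$. So $B$ vanishes to infinite order, and by (2) so does $s_u$. Then (6) gives $\eta=v^2(1+O(v))$, and (7) gives $B'/B>0$. Since $B(0)=0$, this side is $v>0$.

Use the Dini coordinates $x_\pm=w\pm u$, where $w=\int dv/\sqrt B$. Then $\xi_\pm=\eta/\sqrt B\pm\xi$. By (9) and the identity $t^2E'/E=1+\frac32t$, the functions
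$$e_\pm=\frac{\lambda_\pm^2}{\xi_\pm E(\lambda_\pm)}$$
are constant, and $d\lambda_\pm/E(\lambda_\pm)=e_\pm dx_\pm$.

As $v\to0$ we have $\lambda_\pm-s=O(v^\infty)$, whereas $E'/E=O(v^{-2})$ on the segment $[\lambda_-,\lambda_+]$. So $E/E(s)\to1$ uniformly on that segment. Consequently
$$e_+=e_-=e:=\lim_{v\to0}\sqrt B/E(s).$$
The constant $e$ is nonzero, and it is real or imaginary according to the sign of $B$.

The function $\int_{\lambda_-}^{\lambda_+}dt/E(t)$ has differential $2e\,du$. Its limit as $v\to0$ is $\lim2f\sqrt B/E(s)=2eu$. So it equals $2eu$, and we may define the real function
$$y=\Phi_{-eu}(\lambda_+)=\Phi_{eu}(\lambda_-).$$
It satisfies $dy/E(y)=e\,dw$, so it depends only on $v$. We obtain
$$g=(\lambda_+-\lambda_-)\,du\,dw=2u\,\Psi(e^2u^2,y)\,du\,dy .$$

*Gluing the two sides.* Put $\delta=e^2$, or $\delta=0$ if $B\equiv0$. On both sides we have found a function $y(v)$, tending to $0$ with $v$, such that
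$$g=2\big(u\Psi(\delta u^2,y)+cY_0(y)\big)du\,dy,\qquad s=\Sigma(\delta u^2,y).$$
Apply Lemma 6 and the implicit function theorem to the second identity. It shows that $y(v)$ is a smooth coordinate across $v=0$. With $x=u^2$, this is (S4), and rescaling $x$ puts $p$ at $(1,0)$.

The base was changed, other than by a constant factor, only in the cases leading to (S5)–(S10). Proposition 5 is proved. ∎

## 6. Proof of Theorem 1

**Part 1.** If $\dim\mathcal S=2$, apply Proposition 5 to $\mathcal S$. In (S5)–(S10), $L(p)$ is degenerate and $X$ is a homothety of $g_0$. So $\sigma_g$ is a multiple of $(\mathrm{Id}+eL)\sigma_{g_0}$ with $e\neq0$.

**Part 2.** The exponents at the simple real roots of $P$ that are eigenvalues of $L(p)$ are as follows.

| (S2) | (S5) | (S6) | (S7) | (S8) | (S9) | (S10) |
|---|---|---|---|---|---|---|
| $2-\frac2n,\ 2-\frac2m$ | $2-\frac2n$ | $2-2n$ | $4-\frac2{n+1}$ | $2$ | $n+2$ | $4-\frac4{n+2}$ |

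Let $\dim\mathcal S=3$, and take $\sigma_1,\sigma_2,\sigma_3$ from Lemma 3. As in (M1), their eigenvalues are $-\frac53,-\frac23,\frac43$ after scaling $X$. So the exponents are
$$(5,-2)\text{ on }\langle\sigma_1,\sigma_2\rangle,\qquad(\tfrac53,\tfrac43)\text{ on }\langle\sigma_1,\sigma_3\rangle,\qquad(1,2)\text{ on }\langle\sigma_2,\sigma_3\rangle .$$
One of these pencils is admissible, and it is not of type (S4). So the projective structure is analytic near $p$. All solutions are then analytic too, since they solve an analytic linear system of finite type.

Two identities valid in (M1) therefore persist near $p$.

* The pencil $\langle\sigma_1,\sigma_2\rangle$ has a double eigenvalue everywhere.
* The pencil $\langle\sigma_1,\sigma_3\rangle$ has $F_1^3=F_2^3$ as polynomials. Indeed, with $a_\pm=y\pm\sqrt{3x}$ in (M1), we have $g_1\propto(a_+^3-a_-^3)(da_+^2-da_-^2)$ and $L_3=\frac23\operatorname{diag}(a_+^3,a_-^3)$.

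Substituting $a_+=x$, $a_-=y^{-2}$ in the solutions (M1) gives the tensors (M2), up to constants. By continuity, these are solutions for one projective structure also across $y=0$.

Suppose $\langle\sigma_1,\sigma_2\rangle$ is admissible. It is of type (R3), (S6) or (S7). Its exponents leave only (R3) with $Y=C_0+C_1y^2$ for the base $\sigma_1$, or (S6) with $n=2$. Both are (M1).

Otherwise $\sigma_1$ and $\sigma_2$ are degenerate at $p$. If $\langle\sigma_1,\sigma_3\rangle$ were not admissible either, then $\langle\sigma_2,\sigma_3\rangle$ would be admissible with both eigenvectors degenerate at $p$. It would be of type (S2), which its exponents exclude.

So $\langle\sigma_1,\sigma_3\rangle$ is admissible, and its root of exponent $\frac53$ is an eigenvalue of $L(p)$. By the table, it is (S5) with $n=6$ or (S2) with $n=3$. The relation $F_1^3=F_2^3$ gives $c=-\varepsilon$ in the first case and $64b=-\varepsilon a^2$ in the second.

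In the first case there are two germs, distinguished by the signature of $\sigma_3$. The argument just given applies to (M2) at $(\pm1,0)$, where $X\ne0$ and both signatures occur. So these are the two germs. In the second case the metric is, after rescaling the coordinates, that of $\sigma_1\pm a\sigma_3$ in (M2) at the origin.

Finally, $X$ is essential exactly when $\sigma_g$ is not an eigenvector.

**Part 3.** Let $\mathcal L_Xg=\rho g$. If $X(p)\neq0$, take $X=\partial_y$, which gives the first form. Now let $X(p)=0$.

Suppose $g$ is definite. If $\rho\ne0$, the flow of $X$ or $-X$ contracts to $p$, and $X(R)=-\rho R$ forces $R=0$. So $\rho=0$. Linearising the holomorphic field $X$ gives the second form.

Suppose $g$ is Lorentzian. Choose null coordinates centred at $p$ with $f=1$ on both axes. By (4), $\xi=\xi(u)$ and $\eta=\eta(v)$. Restricting (5) to the axes shows that $\xi$ and $\eta$ are linear, and then $X(f)=0$. Unless the two eigenvalues of $X$ have opposite signs, $f$ depends on at most one variable and $g$ is flat. This gives the third form. ∎

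## 7. Proof of Theorem 2

**(a)** All forms except (S4) are analytic: the square roots in (S1), (S9) and (S10) cancel by parity. They are nondegenerate at $p$. In (S1), for example, $g_0=(1/F)'dx^2+4\,dx\,dy/F$ on $x=0$.

The regular forms and (S1)–(S3) satisfy (9) or (11) on a dense set, with $\theta\ne0$. In (S5)–(S10), equation (1) follows from the Dini form, (2) or (8). There $X$ rescales $g_0$, and it rescales $L$ with nonzero weight, so it is essential for $g_0^{\,\mathrm{Id}+eL}$. Family (M1) satisfies (2), and (M2) was obtained from it in §6.

It remains to treat (S4). Let $X_0=x(y-2)\partial_x+y^2\partial_y$, which is projective for $dx\,dy$. For $y>0$ and $\delta=0$, put $X=X_0$. For $y>0$ and $\delta\ne0$, rescale $x$ so that $\delta=1$. The solution $\lambda_\pm=\Phi_{\pm r}(y)$, $\xi_\pm=\lambda_\pm^2/E(\lambda_\pm)$ of (9), where $r=\sqrt x$, gives
$$X=\Big(r\int_{-r}^r\big(\tfrac12\Phi_t(y)-1\big)dt\Big)\partial_x+\Big(y^2+\frac{E(y)}4\int_0^r\big(\Phi_t(y)-\Phi_{-t}(y)\big)dt\Big)\partial_y .$$
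For $y<0$, define $X$ by (11), with $u=\sqrt x$, $Y=cY_0$, $P=t^2$ and $Q=t-2$. For $c=0$ this is $X_0$.

On both sides, $X-X_0$ vanishes to infinite order on $y=0$; for $y>0$ this follows from the proof of Lemma 6. So $X$ is smooth. It is projective by continuity, and essential because $\theta=1$.

**(b)** The forms (R1)–(R3) are the families A, B, C of [MV]. Their parameter $\xi$ corresponds to the exponent $2-2/\xi$. In our notation, [MV, Theorems 1–3] give the following. A regular pencil on which $\mathcal L_X$ is neither scalar nor nilpotent has $\dim\mathfrak p=1$ and degree of mobility 2, except possibly when its exponents are

* $\{0,3\}$;
* $\{1,2\}$ with $F_1/F_2\in\{1,4,\frac14\}$, in (R1) or (R2);
* $\{\frac32,\frac32\}$ with $F_1^2=F_2^2$, in (R1) or (R2);
* $\{\frac43,\frac53\}$ with $F_1^3=F_2^3$, in (R1) or (R2);
* $\{-2,5\}$, in (R3).

In each case the powers of $F_i$ being compared are polynomials. The same theorems give $\dim\mathfrak p=1$ and degree of mobility 3 for (M1).

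Each of (S1)–(S10) is regular on open sets arbitrarily close to $p$, apart from (S10) with $c=\pm1$. Comparing the list above with the table in §6 gives the exceptional values of §1. The relevant ratios are:

* in (S1), $F_1=F_2$;
* in (S2), $F_1^2/F_2^2=a/b$ for $n=4$, and $F_1^3/F_2^3=-\varepsilon a^2/(64b)$ for $n=3$;
* in (S3), $F_1^2/F_2^2=a/\bar a$;
* in (S5), they follow from $F_1(x^n)=n^2x^{2n-2}$ and $F_2(cy^n)=-\varepsilon n^2c^2y^{2n-2}$;
* in (S8), $F_2/F_1=n^2$.

Restriction of projective fields and of solutions to an open subset is injective by (F1). This proves (b).

**(c)** An isometry preserves $\mathbb RX$, $\mathcal S$ and the eigenvectors of $\mathcal L_X$.

Suppose the degree of mobility is 2. The isometry then preserves $g_0$ up to a constant and $L$ up to an affine change. In (S5)–(S10) this holds because $\sigma_{g_0}$ spans the only eigenline that is nondegenerate at $p$. The families are separated by four invariants:

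* whether the eigenvalues of $L(p)$ are real and distinct, non-real, or equal;
* their multiplicities as roots of $P$;
* the orders of vanishing of $A$ and $B$;
* whether $ds(p)=0$.

The integer $n$ is determined by the exponent, or by $F_2/F_1$ in (S8). The families (M1) and (M2) are separated by whether $\sigma_1(p)$ is degenerate.

Outside (S1) and (S4), each coordinate is an eigenfunction of $X$ that is constant along one leaf family of a canonical pair of foliations, real or complex. These are the eigenfoliations of $L$ in (S2), (S3), (S5), those of $\langle\sigma_1,\sigma_3\rangle$ in (M2), and the null foliations of $g_0$ or $g_1$ otherwise. Such a coordinate is unique up to a constant factor. The invariants above distinguish the two foliations except in (S2) with $n=4$ and in (S3).

In (S1), $y=s$ and $x=s^2-\det L$. The normalisation $s(p)=0$ determines $L$ up to scale, so again only rescalings occur.

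In (S4), the normalisation $P=t^2$, $Q=t-2$ determines both $L$ and $X$. The coordinate $y$ is the midpoint of the two eigenvalues with respect to the flow $\Phi$, or their common value, so it is preserved. The null coordinate $x$ is determined up to scale by $X|_{y=0}=-2x\partial_x$. ∎

The Corollary follows because all forms other than (S4), including those of [BMM] and [MMS], are analytic, and (S4) is Lorentzian. Family (S4) is not analytic in any coordinates: its curvature vanishes to infinite order at $p$, but by (b) it does not vanish identically.
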